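\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Exact deviation asymptotics and local limit theorems for the number of occupied boxes in the Bernoulli sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $K_n$ be the number of boxes hit by $n$ balls when the frequencies of the boxes come from stick-breaking with i.i.d.\ factors. Gnedin, Iksanov and Marynych found the weak limits of $K_n$. We determine the individual probabilities $\mmp\{K_n=k\}$ with vanishing relative error. For upper deviations of order $\log n$ we prove a saddle-point formula for every non-lattice factor, with no moment or tail condition. In every stable domain of attraction the formula extends to the whole upper moderate deviation zone, and a local limit theorem holds in the central zone. In all five cases of the weak limit theorem, convergence is shown to hold in total variation.
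\end{abstract}

\section{Introduction and main results}

Let $n$ balls be placed independently in infinitely many boxes, and let $K_n$ count the boxes that receive a ball. For nonrandom frequencies much is known about $K_n$, from the central limit theorem of Karlin \cite{Karlin} to the local limit theorem of Hwang and Janson \cite{HJ}. These results exploit the independence of the boxes after poissonization, which is lost when the frequencies are random.

The Bernoulli sieve \cite{Gne} is the scheme with random frequencies
$$P_k:=W_1\cdots W_{k-1}(1-W_k),\qquad k\in\mn,$$
where the $W_k$ are independent copies of a variable $W\in(0,1)$. We write
$$\xi:=|\log W|,\quad \mu:=\me\xi,\quad \sigma^2:={\rm Var}\,\xi,\quad \nu:=\me|\log(1-W)|,$$
and allow all three moments to be infinite. The only standing assumption is that $\xi$ is \emph{non-lattice}, in the sense customary for local theorems: $|\me e^{it\xi}|<1$ for real $t\ne0$. Remark \ref{lattice} shows that `non-arithmetic' would not be enough.

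For $\alpha\in(0,2]$ we say that $(D_\alpha)$ holds if $\xi$ is attracted to an $\alpha$-stable law. We say that $(D_0)$ holds if $\mmp\{\xi>x\}$ is slowly varying. Extending \cite{Gne,GINR}, where $\nu<\infty$ was required, Gnedin, Iksanov and Marynych \cite[Theorem 1.1 and Corollary 1.2]{GIM} proved that under $(D_\alpha)$
\begin{equation}\label{weak}
(K_n-b_n)/a_n\ \overset{d}{\to}\ Z
\end{equation}
with explicit $a_n,b_n$. The limit is $\alpha$-stable for $\alpha\in[1,2]$, Mittag-Leffler for $\alpha\in(0,1)$ and standard exponential for $\alpha=0$. We mostly need only the size of the constants. Set $M(b):=\me(\xi\wedge b)$ and $V(b):=\me[\xi^2;\xi\le b]$, and for $\alpha>0$ define $s(k)\to\infty$ by $kV(s(k))\sim s(k)^2$. With $x=\log n$ and $k_n^*:=x/M(x)$,
\begin{equation}\label{const}
\begin{array}{lll}
a_n\asymp s(k_n^*)/M(x)=o(k_n^*),& b_n\ge{\rm const}\cdot k_n^*,&\text{if }\alpha\ge1,\\[2pt]
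a_n\sim1/\mmp\{\xi>x\},& b_n=0,&\text{if }\alpha<1.
\end{array}
\end{equation}

Functional versions of \eqref{weak} were later obtained in \cite{AIM}, and a law of the iterated logarithm in \cite{IJB}; see also \cite{Bra}. These results do not describe single probabilities or probabilities of rare events. For $W\overset{d}{=}{\rm beta}(c,1)$ such information is classical, because the law of $K_n$ is expressed through Stirling numbers, whose asymptotics are known uniformly for $k=O(\log n)$ \cite{Hwang}. Our aim is a counterpart for general $W$.

Put $\varphi(\lambda):=\me W^\lambda$ and $\Phi:=1-\varphi$. Let $\cD\supseteq(0,\infty)$ be the interior of $\{\varphi<\infty\}$, and let
$$m(\lambda):=-(\log\varphi)'(\lambda),\qquad \sigma^2(\lambda):=(\log\varphi)''(\lambda),\qquad\lambda\in\cD.$$
Small boxes enter through the distribution function $h(y):=1-\me\exp(-e^y(1-W))$ and the integral
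$$L_x(\lambda):=\int_0^x\theta_\lambda(y)\dd y,\qquad \theta_\lambda(y):=\Phi^{-1}\big(h(y)\Phi(\lambda)\big).$$
Primes on $L_x$ denote derivatives in $\lambda$.

\begin{thm}\label{main}
There is a continuous function $\cC:\cD\to(0,\infty)$ with the following property. Let $x=\log n\to\infty$, and let $k=k_n\in\mn$ and $\lambda=\lambda_n\in\cD$ satisfy
\begin{equation}\label{saddle}
L_x'(\lambda)=k\,m(\lambda).
\end{equation}
Assume that either
\begin{enumerate}
\item[\rm(i)] $\lambda$ stays in a compact subset of $\cD$, or
\item[\rm(ii)] $(D_\alpha)$ holds with $\alpha>0$, $\lambda$ is positive and bounded, and $k\lambda^2\sigma^2(\lambda)\to\infty$.
\end{enumerate}
Then
\begin{equation}\label{point}
\mmp\{K_n=k\}\ \sim\ \cC(\lambda)\,\frac{\varphi(\lambda)^k\,e^{L_x(\lambda)}}{\sigma(\lambda)\sqrt{2\pi k}}.
\end{equation}
If $\lambda\to0$, then $\cC(\lambda)\sim\Phi(\lambda)/\lambda$, the ratio being read as $\mu$ at $\lambda=0$. If $\lambda>0$ and $k\lambda^2\sigma^2(\lambda)\to\infty$, then also
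\begin{equation}\label{tail}
\mmp\{K_n\ge k\}\ \sim\ \mmp\{K_n=k\}/\Phi(\lambda).
\end{equation}
\end{thm}

The function $\cC$ is defined in \eqref{defC}. In terms of $k$, the range of the theorem is as follows.

\begin{cor}\label{range}
Let $\xi_*:={\rm ess\,inf}\,\xi$.
\begin{enumerate}
\item[\rm(a)] For arbitrary non-lattice $\xi$, if $(\log n)/k$ stays in a compact subset of the interval $m(\cD)$, then for large $n$ equation \eqref{saddle} has a solution for which \eqref{point} holds. The interval $m(\cD)$ always contains $(\xi_*,\mu)$. It contains a neighbourhood of $\mu$ if $\me W^{-\delta}<\infty$ for some $\delta>0$.
\item[\rm(b)] Assume $(D_\alpha)$ with $\alpha\in(0,2]$. If $(k-b_n)/a_n\to+\infty$, however slowly, and $\liminf(\log n)/k>\xi_*$, then for large $n$ equation \eqref{saddle} has a solution for which \eqref{point} and \eqref{tail} hold.
\end{enumerate}
\end{cor}

The next theorem treats the central zone. Its range meets that of part (b) without a gap.

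\begin{thm}\label{local}
Assume $(D_\alpha)$ with $\alpha\in[0,2]$, and let $p$ be the density of $Z$. Then
\begin{equation}\label{tv}
\sum_{k\in\mathbb Z}\big|\mmp\{K_n=k\}-\mmp\{\lceil b_n+a_nZ\rceil=k\}\big|\to0.
\end{equation}
If $\alpha>0$, then
\begin{equation}\label{llt}
a_n\mmp\{K_n=k\}-p\big((k-b_n)/a_n\big)\to0
\end{equation}
uniformly in $k\ge\varepsilon k_n^*$, for every $\varepsilon>0$. If $\alpha>1$, then \eqref{llt} holds uniformly in all $k$.
\end{thm}

We do not obtain exact asymptotics for lower deviations when $\xi$ is heavy-tailed, for $k\gg\log n$, or for moderate deviations when $\alpha=0$.

In \eqref{weak} the small boxes affect only the centering. On the present level of precision they do more. For fixed $\lambda\neq0$ the difference $\lambda x-L_x(\lambda)$ is of order $\int_0^x(1-h(y))\dd y$, so it is bounded if and only if $\nu<\infty$. The example used in \cite{GIM} to exhibit a two-term centering shows the effect.

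\begin{example}\label{ex}{\rm
Let $\mmp\{W>w\}=(1+|\log(1-w)|^\gamma)^{-1}$ with $\gamma\in(0,1/3)$. Here $a_n^2=\sigma^2\mu^{-3}x$ and $b_n=\mu^{-1}\int_0^x\mmp\{|\log(1-W)|\le y\}\dd y$. For $t:=(k-b_n)/a_n=o(x^{1/6})$,
$$\mmp\{K_n=k\}\sim\frac1{a_n\sqrt{2\pi}}\exp\Big\{-\frac{t^2}2\Big(1+\frac{2+\mu^2/\sigma^2+o(1)}{(1-\gamma)x^\gamma}\Big)\Big\};$$
see Remark \ref{exproof}. Although $\xi$ has exponential moments, the normal approximation is accurate only for $t=o(x^{\gamma/2})$, instead of the usual $t=o(x^{1/6})$.}
\end{example}

For nondecreasing random walks and subordinators, the closest results are the lower tail estimates of Jain and Pruitt \cite{JP} and the local estimates for passage times of Doney and Rivero \cite{DR}. Like these authors, we use Cram\'er's exponential tilting. In the sieve, however, the chance that a step of the walk is counted depends on the current level. We therefore let the tilt $\theta_\lambda(y)$ vary with the level, as in the Liouville--Green approximation. An approximate conservation law then gives the total mass of the tilted probabilities. To pass from masses to point values we use a version of Ornstein's coupling \cite{Orn}, together with an absorption argument familiar from regularity theory for parabolic equations.

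\section{Renewal theory for the poissonized sieve}

\subsection{Preliminaries}

Throw the balls at the epochs of a unit Poisson process, and let $K(y)$, $y\in\mr$, be the number of boxes occupied at time $e^y$. Put $f_l(y):=\mmp\{K(y)=l\}$. For $l\geq1$ let $g_l$ be the density of $\tau_l:=\inf\{y:K(y)\ge l\}$, so that $f_l'=g_l-g_{l+1}$. We have
\begin{equation}\label{single}
n\,\mmp\{K_{n-1}=l-1,\,K_n=l\}\le l\,\mmp\{K_n=l\},
\end{equation}
since by exchangeability the left side is the expected number of singleton boxes on the event $\{K_n=l\}$. Summing against Poisson weights gives $g_l\le lf_l$.

Let $e_y(t):=\exp(-e^y(1-e^{-t}))$ and $e_y:=e_y(\xi)$. This is the conditional probability that the first box is empty, and $\me e_y=1-h(y)=:\bar h(y)$. For $y\ge0$,
\begin{equation}\label{ey}
e_y(t)\le\exp(-e^y(t\wedge1)/2),\qquad \me[\xi e_y;\xi\le1]\le e^{-y}.
\end{equation}
Conditioning on the first box gives
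\begin{align}
f_l(y)&=\me\big[e_yf_l(y-\xi)+(1-e_y)f_{l-1}(y-\xi)\big],\quad l\ge1,\label{recf}\\
g_l(y)&=\me\big[e_yg_l(y-\xi)+(1-e_y)g_{l-1}(y-\xi)+|\partial_ye_y|f_{l-1}(y-\xi)\big],\quad l\ge2.\label{recg}
\end{align}
The second identity is the derivative of the analogue of \eqref{recf} for $\mmp\{K(y)\ge l\}$.

Fix $\xi_0>0$ and $\ell_0\ge1$ such that the law of $\xi$ restricted to $[\xi_0,\ell_0]$ is nonzero and non-degenerate. We use two ranges of $\lambda$, each with a length scale $\ell$.

\smallskip\noindent{\sc Case I}: $\lambda$ ranges over a compact subinterval of $\cD$, and $\ell:=\ell_0$.

\noindent{\sc Case II}: $(D_\alpha)$ holds with $\alpha>0$, $\lambda\in(0,1/\ell_0]$, and $\ell:=1/\lambda$.

\smallskip\noindent
The constants $c,C$ and those implied by $\lesssim$, $\asymp$, $O(\cdot)$ are uniform over the range. We abbreviate $m=m(\lambda)$, $\theta=\theta_\lambda$, $\lambda_-:=\inf_{y\ge0}\theta(y)$ and $\mu_j(\lambda):=\me\xi^je^{-\lambda\xi}$.

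Under $(D_\alpha)$ with $\alpha>0$, the functions $V$ and $M$ are regularly varying at infinity with indices $2-\alpha$ and $(1-\alpha)^+$. The functions $\Phi$ and $\sigma^2(\cdot)$ are regularly varying at zero with indices $\alpha\wedge1$ and $\alpha-2$. In both cases, $\theta(y)$ lies between $c_0\lambda$ and $\lambda$ for $y\ge0$, with some $c_0>0$. For $\lambda'$ between $c_0\lambda$ and $\lambda$ we have
\begin{equation}\label{mom}
\begin{gathered}
\varphi(\lambda')\asymp1,\qquad \mu_1(\lambda')\asymp\Phi(\lambda')/\lambda'\asymp m\asymp M(\ell)\gtrsim1,\qquad|\lambda|m\lesssim|\lambda|\ell\lesssim1,\\
\mu_2(\lambda')\asymp\sigma^2(\lambda)\asymp V(\ell)\lesssim\ell m,\qquad\mu_3(\lambda')\lesssim\ell\sigma^2(\lambda),
\end{gathered}
\end{equation}
and for $\ell_0\le b\le\ell$,
\begin{equation}\label{trunc}
\me[\xi;\xi_0\le\xi\le b]\asymp M(b),\qquad{\rm Var}(\xi\,|\,\xi_0\le\xi\le b)\asymp V(b).
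\end{equation}
These relations follow from compactness in Case I, and from Karamata's theorems \cite[Sections 1.5--1.7]{BGT} in Case II.

Apply the mean value theorem to $\Phi(\theta)=h\Phi(\lambda)$, and differentiate this equation twice in $\lambda$. In view of \eqref{mom} we obtain, for $y,y'\ge0$,
\begin{equation}\label{theta}
\begin{gathered}
|\theta(y)-\theta(y')|\lesssim|\lambda||h(y)-h(y')|,\qquad|\theta(y)-\lambda|\lesssim|\lambda|\bar h(y),\\
\partial_\lambda\theta(y)\asymp1,\qquad\partial_\lambda\theta(y)=1+O(\bar h(y)),\qquad|\partial^2_\lambda\theta(y)|\lesssim\bar h(y)\sigma^2(\lambda)/m.
\end{gathered}
\end{equation}

Set $\theta(y)=L_y=0$ for $y<0$, and define
$$z:=\frac1{\varphi(\lambda)},\quad H(y):=e^{L_y(\lambda)},\quad F_l:=\frac{z^lf_l}H,\quad G_l:=\frac{z^lg_l}H,\quad u:=\sum_{l\ge1}F_l.$$
For $t\ge0$ the ratio $H(y)/H(y+t)$ lies between $1$ and $e^{-\lambda t}$. If an interval $[a,b]\subset[0,\infty)$ contains $y$, $y+t$ and $y'$, then \eqref{theta} gives
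\begin{equation}\label{ratio}
\big|H(y)/H(y+t)-e^{-\theta(y')t}\big|\lesssim|\lambda|\,te^{-\lambda_-t}\,(h(b)-h(a)).
\end{equation}
Finally, let $S_j:=\sum_{i\le j}|\log W_i|$ and $\rho(y):=\inf\{j:S_j>y\}$.

\begin{lemma}\label{crude}
For $y\ge0$ and $l\ge1$ we have $u(y)\lesssim e^{2|\lambda|y}$ and $F_l(y)\lesssim e^{Cy-l}$. For $y\le0$ we have $F_l(y)\lesssim e^{y-l}$.
\end{lemma}

\begin{proof}
Let $y\ge0$. Given $(W_i)$, the number of balls in boxes with index above $\rho(y)$ is Poisson with mean at most $1$. For $\lambda>0$ we have $\mmp\{\rho(y)>j\}\le e^{2\lambda y}\varphi(2\lambda)^j$, whence
$$\me z^{K(y)}\lesssim\me z^{\rho(y)}\le1+\frac{\Phi(\lambda)}{\Phi(2\lambda)-\Phi(\lambda)}e^{2\lambda y}\lesssim e^{2\lambda y}.$$
For $\lambda\le0$ we have $u(y)\le1/H(y)\le e^{|\lambda|y}$. The second bound follows from the display, applied to a fixed $\lambda^*>0$ with $1/\varphi(\lambda^*)\ge e\sup z$. The third holds because $K(y)$ does not exceed the number of balls.
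\end{proof}

\subsection{Integrated estimates}

\begin{thm}\label{mass}
There is a continuous function $\cC:\cD\to(0,\infty)$ such that the following holds uniformly in each of Cases I and II.
\begin{enumerate}
\item[\rm(a)] $\sup u\lesssim1$, and $\int_\mr F_l\lesssim m$ and $\int_\mr G_l\lesssim1$ for all $l\ge1$.
\item[\rm(b)] $\cC(\lambda)\asymp m$, and $\int_\mr F_l\sim\cC(\lambda)$ as $l\to\infty$.
\item[\rm(c)] $\cC(\lambda)\sim\Phi(\lambda)/\lambda$ as $\lambda\to0$. In Case II, $\int_\mr G_l\to1$ as $\lambda\to0$ and $l\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
{\sc Step 1}. We show that $1/H$ nearly solves the adjoint equation. Put
$$v_y:=e_y+z(1-e_y)=z(1-\Phi(\lambda)e_y)\asymp1,\qquad r(y):=\me\Big[v_{y+\xi}\frac{H(y)}{H(y+\xi)}\Big],$$
and $\delta(y):=\bar h(y)+e^{-y}$. We claim that
\begin{equation}\label{r}
\sup|r-1|\lesssim|\lambda|m,\qquad\int_{y_1}^\infty|r-1|\lesssim m\,\delta(y_1)\quad(y_1\ge0).
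\end{equation}
The first bound holds because $|v_y-1|\le|z-1|\lesssim|\Phi(\lambda)|$ and $\me|1-e^{-\lambda\xi}|=|\Phi(\lambda)|$. For $y\ge0$, the definition of $\theta$ gives
$$\me\big[v_{y+\xi}e^{-\theta(y)\xi}\big]-1=z\Phi(\lambda)\,\me\big[e_y-e_{y+\xi}e^{-\theta(y)\xi}\big]=O(|\lambda|me^{-y}).$$
Indeed, on $\{\xi\le1\}$ the last integrand is $O((e^y\xi^2+\xi)\exp(-e^y\xi/2))=O(e^{-y})$, and on $\{\xi>1\}$ we use \eqref{ey}. By \eqref{ratio},
$$|r(y)-1|\lesssim|\lambda|\,\me\big[\xi e^{-\lambda_-\xi}(h(y+\xi)-h(y))\big]+|\lambda|me^{-y}.$$
Since $\int_{y_1}^\infty(h(y+\xi)-h(y))\dd y\le\xi\bar h(y_1)$ and $|\lambda|\mu_2(\lambda_-)\lesssim m$, this proves \eqref{r}.

\medskip\noindent{\sc Step 2}. We bound $u$. Summing \eqref{recf} over $l$ yields
$$u(y)=\frac{\me[v_y\,(Hu)(y-\xi)]}{H(y)}+\psi(y),\qquad\psi(y):=\frac{z\,\mmp\{\Gamma\le y<\Gamma+\xi\}}{H(y)},$$
where $\Gamma$ is independent of $\xi$ and $\mmp\{\Gamma>y\}=f_0(y)=\exp(-e^y)$. Integration over $(-\infty,a]$ gives
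\begin{equation}\label{flux}
J(a):=\me\int_a^{a+\xi}\frac{v_y\,(Hu)(y-\xi)}{H(y)}\dd y=\int_{-\infty}^a\psi+\int_{-\infty}^au\,(r-1).
\end{equation}
Note that
$$I_1:=\int_\mr\psi\le z\,\me\Big[\Gamma^-+\int_0^{\Gamma^++\xi}e^{-\lambda_-y}\dd y\Big]\lesssim m.$$

If $\lambda\ge0$, the function $Hu$ is nondecreasing. If $\lambda<0$, it is comparable on $[0,\infty)$ with the nonincreasing function $\me z^{K(y)}$, because $f_1\ge f_0$ there. Restrict the expectation defining $J$ to $\{\xi\le\ell\}$ and use \eqref{trunc}. In either case,
\begin{equation}\label{uJ}
m\,u(y)\lesssim J(y)+J(y+\ell),\qquad y\ge\ell.
\end{equation}
Let $U(a):=\sup_{y\le a}u(y)$. By \eqref{r}, \eqref{flux}, \eqref{uJ} and Lemma \ref{crude}, for each $y_1\ge0$,
$$U(a)\le C(y_1)+C\delta(y_1)U(a+\ell),\qquad U(a)\lesssim e^{2|\lambda|a}\qquad(a\ge0).$$
Choose $y_1$ with $C\delta(y_1)e^{2|\lambda|\ell}\le1/2$ for all admissible $\lambda$, and iterate. This gives $\sup u\lesssim1$.

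We can now define
\begin{equation}\label{defC}
\cC(\lambda):=I_1+\int_\mr u\,(r-1).
\end{equation}
By \eqref{flux}, $\cC(\lambda)=\lim_{a\to\infty}J(a)\ge0$. If $\cC(\lambda)=0$, then $J(a)\le\int_a^\infty u|r-1|$, and \eqref{uJ} gives $\sup_{[y_1,\infty)}u\lesssim\delta(y_1)\sup_{[y_1,\infty)}u$. This is impossible for large $y_1$, so $\cC(\lambda)>0$. Continuity follows from dominated convergence and the uniform tail bound in \eqref{r}.

As $\lambda\to0$, \eqref{r} and Lemma \ref{crude} give $\cC(\lambda)=I_1+o(m)$. Moreover, $|\log H(\Gamma+t)-\log H(t)|\le|\lambda\Gamma|$ and $|\log H(t)-\lambda t|\lesssim|\lambda|\int_0^t\bar h$. Since $\int_0^t\bar h=o(t)$ and $\Phi$ is regularly varying at zero,
$$I_1=z\,\me\int_0^\xi\frac{{\rm d}t}{H(\Gamma+t)}\sim\me\int_0^\xi e^{-\lambda t}\dd t=\frac{\Phi(\lambda)}\lambda.$$
This proves the first assertions of (c) and (b).

\medskip\noindent{\sc Step 3}. We turn to $\int F_l$. Let $A(y):=\me[e_{y+\xi}H(y)/H(y+\xi)]$. This function is bounded, and $A(y)\lesssim\delta(y)$ for $y\ge0$. Multiply \eqref{recf} by $z^l/H$ and integrate. Integrating first over $(-\infty,a]$ shows by induction that each $F_l$ is integrable, since $A\le1/2$ near $+\infty$. Integration over $\mr$ then gives
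$$\int F_1(1-A)=I_1,\qquad\int F_l(1-A)=\int F_{l-1}(r-A)\quad(l\ge2).$$
Consequently,
$$\int F_l=\cC(\lambda)+\int F_lA-\int(r-1)\sum_{j\ge l}F_j.$$
Split the last two integrals at $y_1$. By Lemma \ref{crude} and \eqref{r},
$$\Big|\int F_l-\cC(\lambda)\Big|\lesssim me^{Cy_1-l}+\delta(y_1)\Big(m+\int F_l\Big).$$
This proves $\int F_l\lesssim m$ and completes (b).

\medskip\noindent{\sc Step 4}. It remains to treat $\int G_l$. For $\lambda>0$, integration by parts gives
$$\int G_l=\sum_{j\ge0}z^{-j}\int\theta F_{l+j}\lesssim\frac{\lambda m}{\Phi(\lambda)}\lesssim1.$$
By (b), \eqref{theta} and Lemma \ref{crude}, $\int\theta F_l\sim\lambda\,\cC(\lambda)$ as $l\to\infty$, which completes (c). For $\lambda=0$ we have $\int G_l=1$. For $\lambda<0$,
$$\int G_l=z^l\Big(1+\int_0^\infty\frac{|\theta(y)|\,\mmp\{K(y)<l\}}{H(y)}\dd y\Big)\lesssim1+|\lambda|\sum_{j=1}^{l-1}z^{l-j}\lesssim1.\qedhere$$
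\end{proof}

\subsection{A coupling}

For the rest of this section $k\to\infty$, $\lambda$ may depend on $k$, and one of the following holds.
\begin{enumerate}
\item[(I)] Case I, with $\lambda$ convergent. Put $s:=\sigma(\lambda)\sqrt k$.
\item[(II)] Case II, with $\lambda\to0$ and $\lambda s\to\infty$, where again $s:=\sigma(\lambda)\sqrt k$.
\item[(III)] $(D_\alpha)$ holds with $\alpha>0$, and there is no tilt: $\lambda=\lambda_-=\theta=0$ and $z=H=1$. Put $\ell=s:=s(k)$ and $m:=M(s)$.
\end{enumerate}
In all three settings \eqref{trunc} holds, and for large $k$
\begin{equation}\label{common}
s^2\asymp kV(\ell),\quad m\asymp M(\ell),\quad\ell\le s\lesssim km,\quad\sup u\lesssim1,\quad\int G_l\lesssim1.
\end{equation}
Fix $\beta\in(0,1/4]$, with $\beta<\alpha$ in (II) and (III). Let $y_0:=k^{1/4}$, and let $\chi$ be the measure ${\rm d}h$ restricted to $[y_0-1,\infty)$. Its total mass $\varepsilon_k$ tends to zero.

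For $y\ge y_0$ let $Q_y$ be the probability measure with density
$$q_y(t):=\big(1-e_y(t)1_{\{t\le1\}}\big)e^{-\theta(y)t}/N(y)$$
with respect to the law of $\xi$. For $y<y_0$ put $Q_y:=Q_{y_0}$. By \eqref{ey} and the definition of $\theta$, the normalizing constant satisfies
\begin{equation}\label{N}
zN(y)=h(y)+O(e^{-y}).
\end{equation}
For large $k$ we have $q_y\ge c_1>0$ on $[\xi_0,\ell]$. By \eqref{trunc} and \eqref{mom},
\begin{equation}\label{speed}
\int(t\wedge b)\,Q_y({\rm d}t)\gtrsim M(b\wedge\ell)\quad(b\ge\ell_0),\qquad\int(t\wedge s)\,Q_y({\rm d}t)\lesssim m.
\end{equation}

Let $(Y_i)$ be the decreasing Markov chain that moves from $y$ to $y-t$, where $t$ has law $Q_y$. The steps made from an interval $I$ of length $b\ge\ell_0$, each truncated at $b$, add up to at most $2b$. Therefore
\begin{equation}\label{green}
\me\,\#\{i:Y_i\in I\}\lesssim b/M(b\wedge\ell).
\end{equation}

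\begin{lemma}\label{couple}
There is a Markovian coupling of copies $Y,Y'$ of the chain, started at arbitrary $y,y'$, such that for integers $1\le R\le3k$,
$$\mmp\Big\{\min_{i\le R}|Y_i-Y'_i|>2\ell_0\Big\}\lesssim\varepsilon_k+\frac kR\Big(\frac{|y-y'|}s\Big)^\beta.$$
\end{lemma}

\begin{proof}
Let $\Delta_i:=|Y_i-Y'_i|$, and let $T$ be the first time at which $\Delta_i\notin(2\ell_0,s)$. Before time $T$, from states $y'<y$ at distance $\Delta$, put $B:=[\xi_0,(\Delta/2)\wedge\ell]$ and move as follows.
\begin{itemize}
\item With probability $c_1\mmp\{\xi\in B\}$, the two steps are independent copies of $\xi$ conditioned to lie in $B$.
\item The measure with density $q_y\wedge q_{y'}-c_11_B$ is used for a common step.
\item With the remaining probability, the steps are independent, with densities proportional to $(q_y-q_{y'})^+$ and $(q_{y'}-q_y)^+$.
\end{itemize}
After time $T$ the chains move independently.

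We estimate the expected increment of $\Delta^\beta$. The first move changes $\Delta$ by a symmetric variable bounded by $\Delta/2$. By Taylor's formula and \eqref{trunc}, its contribution is at most
$$-c\Delta^{\beta-2}V((\Delta/2)\wedge\ell)\le-c's^{\beta-2}V(\ell)\le-c''s^\beta/k.$$
For $\Delta<2\ell$ we used that $b^{\beta-2}V(b)$ is regularly varying with negative index. The second move does not change $\Delta$.

The third move, with steps $t$ and $t'$, increases $\Delta^\beta$ by at most $\Delta^\beta(\langle t/\Delta\rangle+\langle t'/\Delta\rangle)$, where $\langle t\rangle:=t\wedge t^\beta$. Since $Q_y$ is constant below $y_0$, we may suppose here that $y'\ge y_0$. By \eqref{theta},
$$|q_y(t)-q_{y'}(t)|\lesssim(e_{y'}(t)-e_y(t))1_{\{t\le1\}}+\chi(y',y]\,(1+|\lambda|t)e^{-\lambda_-t},$$
and $\me(e_{y'}-e_y)=\chi(y',y]$. Furthermore,
$$\me\big[\langle\xi/\Delta\rangle(1+|\lambda|\xi)e^{-\lambda_-\xi}\big]\lesssim D(\Delta):=M(\Delta\wedge\ell)/\Delta.$$
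For $\Delta\ge\ell$ this follows from \eqref{mom}. For $\Delta<\ell$ the factor $(1+|\lambda|\xi)e^{-\lambda_-\xi}$ is bounded, and we use $\mmp\{\xi>t\}\le M(t)/t$, $\beta<\alpha\wedge1$ and Karamata's theorem. Altogether, on $\{i<T\}$,
\begin{equation}\label{drift}
\me[\Delta_{i+1}^\beta\,|\,Y_i,Y_i']\le(1+C\pi_i)\Delta_i^\beta-cs^\beta/k,
\end{equation}
where $\pi_i:=D(\Delta_i)\,\chi(Y_i\wedge Y'_i,\,Y_i\vee Y'_i]$.

Next we prove that
\begin{equation}\label{pi}
\me\sum_{i<T}\pi_i\lesssim\varepsilon_k.
\end{equation}
Fix a level $a$. The times at which $Y_i\wedge Y_i'<a\le Y_i\vee Y_i'$ form an interval. During this interval let $d$ and $d'$ be the distances from $a$ to the upper and the lower chain, and put $\Xi:=1+d/(d+d')$. Afterwards put $\Xi:=0$. Both chains decrease, so $\Xi$ is nonincreasing.

If $d\ge d'$, a step $t'$ of the lower chain reduces $\Xi$ by at least $t'/(2(\Delta+t'))$, whatever the other step is. If $d<d'$, a step $t$ of the upper chain reduces it by at least $(t\wedge\Delta)/(2\Delta)$. By \eqref{speed}, the expected reduction before time $T$ is at least $cD(\Delta_i)$. As $0\le\Xi\le2$, the expected sum of $D(\Delta_i)$ over these times is $O(1)$. Integration against $\chi({\rm d}a)$ proves \eqref{pi}.

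Let $\Pi_i:=\prod_{j<i}(1+C\pi_j)$. By \eqref{drift}, the sequence
$$\frac{\Delta_i^\beta}{\Pi_i}+\frac{cs^\beta}k\sum_{j=1}^i\frac1{\Pi_j},$$
stopped at $T$, is a nonnegative supermartingale. If $\sum_{i<T}\pi_i\le1$ and $\min_{i\le R}\Delta_i>2\ell_0$, its value at time $T\wedge R$ is $\gtrsim s^\beta R/k$. Markov's inequality and \eqref{pi} finish the proof.
\end{proof}

\subsection{Pointwise estimates}

The non-lattice assumption enters through a theorem of Foguel \cite{Foguel}. If $Q$ is a probability measure on $\mr$ whose characteristic function has modulus less than $1$ away from the origin, then $\|f*Q^{*j}\|_{L^1}\to0$ as $j\to\infty$ for every $f\in L^1(\mr)$ with $\int f=0$.

\begin{thm}\label{reg}
In each of the settings {\rm(I)--(III)}, uniformly in $k\le l\le2k$ and $y,y'\in\mr$,
$$F_l(y)\lesssim\frac ms,\qquad|F_l(y')-F_k(y)|\lesssim\frac ms\bigg(\Big(\frac{|y-y'|+(l-k)m}s\Big)^\beta+o(1)\bigg).$$
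\end{thm}

\begin{proof}
Call a quantity \emph{negligible}, and denote it by $\mathcal N$, if it is $O(k^{-A})$ for every $A$. Recall that $m/s\gtrsim1/k$. We consider only indices $l\in[2\sqrt k,3k]$. For these, $F_l$ and $G_l\le lF_l$ are negligible on $(-\infty,y_0+1]$ by Lemma \ref{crude}.

Fix $w\in(0,1/2]$. Let $\kappa_0$ be the uniform density on $[0,w]$, and put $\kappa:=\kappa_0*\kappa_0$. Define $\tilde F_l(y):=\int F_l(y+t)\kappa(t)\dd t$, define $\tilde G_l$ likewise, and let
$$B_l:=\sup\tilde F_l+\sup\tilde G_l\lesssim k.$$
The average of $F_l$ or $G_l$ over any interval of length $w$ is at most $2B_l$. In particular, $\tilde F_l$ and $\tilde G_l$ are Lipschitz with constant $4B_l/w$. Below, $\phi_l$ stands for either $\tilde F_l$ or $\tilde G_l$. The terms $o(1)$ and $\mathcal N$ may depend on $w$, but the constants do not.

\medskip\noindent{\sc Step 1}. We claim that for all $y$,
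\begin{equation}\label{harm}
\Big|\phi_l(y)-\int\phi_{l-1}(y-t)\,Q_y({\rm d}t)\Big|\lesssim\omega(y)(B_l+B_{l-1})+\mathcal N,
\end{equation}
where
$$\omega(y):=\chi[y-1,y+1]+|\lambda|\,\me\big[\xi e^{-\lambda_-\xi}\chi[y-\xi,y+1]\big].$$
For $y<y_0$ both terms on the left are negligible. For $y\ge y_0$, write \eqref{recf} or \eqref{recg} at $y+t$, multiply by $z^l/H(y+t)$ and integrate against $\kappa(t)\dd t$. The event $\{\xi>y-y_0\}$ contributes negligibly. By \eqref{ey}, so do the terms containing $e_{y+t}$ or its derivative on $\{\xi>1\}$.

In the remaining terms we freeze the coefficients. Put $\varrho_t:=H(y+t-\xi)/H(y+t)$. Uniformly in $t\in[0,1]$, \eqref{ratio} gives
$$|\varrho_t-e^{-\theta(y)\xi}|\lesssim|\lambda|\xi e^{-\lambda_-\xi}\chi[y-\xi,y+1],$$
while on $\{\xi\le1\}$ we have
$$|\varrho_t-1|\lesssim\xi,\qquad0\le e_y-e_{y+t}\le e_y-e_{y+1},\qquad|\partial_ye_{y+t}|\lesssim e_{y-1}-e_y.$$
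These bounds do not depend on $t$, and $F_l,G_l\ge0$, so the errors involve only the smoothed functions. We obtain
\begin{align*}
\phi_l(y)={}&\me[e_y\phi_l(y-\xi);\xi\le1]+zN(y)\int\phi_{l-1}(y-t)\,Q_y({\rm d}t)\\
&+O\big(\omega(y)(B_l+B_{l-1})\big)+\mathcal N.
\end{align*}
By \eqref{ey} and the Lipschitz bound, the first term on the right is $\bar h(y)\phi_l(y)+\mathcal N$. Together with \eqref{N} this proves \eqref{harm}.

By \eqref{green}, Fubini's theorem and \eqref{mom}, from any starting point
$$\me\sum_i\omega(Y_i)\lesssim\varepsilon_k+\varepsilon_k\frac{|\lambda|}m\me\big[\xi(\xi+\ell)e^{-\lambda_-\xi}\big]\lesssim\varepsilon_k;$$
the second term is absent in (III). Let $l\ge4\sqrt k$ and $B_l^*:=\max_{l/2\le i\le l}B_i$. It follows that, for $i\le l$ and every stopping time $T\le i-l/2$,
\begin{equation}\label{stop}
\phi_i(y)=\me_y\phi_{i-T}(Y_T)+o(B_l^*)+\mathcal N.
\end{equation}
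Here $T$ may also be a stopping time for a Markovian coupling.

\medskip\noindent{\sc Step 2}. We prove that, for $0\le j\le l/8$,
\begin{equation}\label{osc}
|\phi_l(y)-\phi_{l-j}(y')|\lesssim\bigg(\frac kl\Big(\frac{|y-y'|+jm}s\Big)^\beta+o(1)\bigg)B_l^*+\mathcal N.
\end{equation}
First let $|y-y'|\le2\ell_0$ and $3l/4\le i\le l$. The measures $Q_y$ converge in total variation, uniformly in $y$, to the non-lattice law $Q({\rm d}t)\propto e^{-t\lim\lambda}\mmp\{\xi\in{\rm d}t\}$. Apply \eqref{stop} with a fixed time $T$. Since $\phi_{i-T}$ is the $\kappa_0$-average of a function bounded by $2B_l^*$,
$$|\phi_i(y)-\phi_i(y')|\le\Big(2\sup_{|a|\le2\ell_0}\big\|(\kappa_0-\kappa_0(\cdot-a))*Q^{*T}\big\|_{L^1}+o(1)\Big)B_l^*+\mathcal N.$$
These differences of translates form a compact set in $L^1$, so by Foguel's theorem the supremum tends to zero as $T\to\infty$. Thus the left side is $o(B_l^*)+\mathcal N$.

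For arbitrary $y,y'$ and $7l/8\le i\le l$, use Lemma \ref{couple} with $R=\lfloor l/8\rfloor$. Apply \eqref{stop} to both chains at the first time they are within distance $2\ell_0$, or at time $R$ if that comes first. This gives
$$|\phi_i(y)-\phi_i(y')|\lesssim\Big(\frac kl\Big(\frac{|y-y'|}s\wedge1\Big)^\beta+o(1)\Big)B_l^*+\mathcal N.$$
Finally, $\me_y[(y-Y_j)\wedge s]\lesssim jm$ by \eqref{speed}. So \eqref{stop} with $T=j$ and Jensen's inequality yield \eqref{osc}.

\medskip\noindent{\sc Step 3}. We bound $B_l$. Let $b:=\eta(l/k)^{1/\beta}s$ with a small constant $\eta>0$. By \eqref{common} we may assume that $b/m\le l/8$. For $\phi=\tilde G$, average \eqref{osc} with $j=0$ over $y'\in[y,y+b]$, and use $\int G_l\lesssim1$. For $\phi=\tilde F$, average \eqref{osc} with $y'=y$ over $0\le j\le b/m$, and use $\sup u\lesssim1$. The result is
$$B_l\le Cm/b+(C\eta^\beta+o(1))B_l^*+\mathcal N,\qquad4\sqrt k\le l\le3k.$$
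Let $B^*:=\max(l/k)^{1/\beta}B_l$, the maximum being over $2\sqrt k\le l\le3k$. For $l<4\sqrt k$ we have $(l/k)^{1/\beta}B_l\lesssim1/k\lesssim m/s$, because $\beta\le1/4$. Therefore
$$B^*\le\frac{Cm}{\eta s}+2^{1/\beta}(C\eta^\beta+o(1))B^*.$$
Taking $\eta$ small, we get $B^*\lesssim m/s$ for all large $k$, with a constant independent of $w$.

\medskip\noindent{\sc Step 4}. We remove the smoothing. Since $F_l'=G_l-z^{-1}G_{l+1}-\theta F_l$ almost everywhere,
$$\sup|F_l-\tilde F_l|\lesssim w(B_l+B_{l+1})\lesssim wm/s,\qquad k\le l\le2k.$$
This gives the first assertion. For $l-k\le l/8$ the second follows from \eqref{osc}, on letting $k\to\infty$ and then $w\to0$. For $l-k>l/8$ it follows from the first, since $s\lesssim km$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}

Passing to subsequences, we may assume (I) or (II). By \eqref{saddle} and \eqref{theta}, $x\asymp km$. Also $s/(km)=\sigma^2(\lambda)/(ms)\lesssim\ell/s\to0$.

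\medskip\noindent{\sc Step 1}. Let $Y$ be a random variable with density proportional to $F_k$, and put $X:=(L_Y'(\lambda)-km)/s$. We show that $X$ is asymptotically standard normal.

Fix $t\in\mr$ and let $\lambda':=\lambda+t/s$. Since $s/\ell\to\infty$, we have $\cC(\lambda')\sim\cC(\lambda)$, and $\sigma^2(\cdot)\sim\sigma^2(\lambda)$ uniformly between $\lambda$ and $\lambda'$. Theorem \ref{mass}(b), applied at $\lambda$ and $\lambda'$, gives
$$\me\exp\big(L_Y(\lambda)-L_Y(\lambda')\big)\sim\Big(\frac{\varphi(\lambda')}{\varphi(\lambda)}\Big)^k\sim\exp\Big(-\frac{tkm}s+\frac{t^2}2\Big).$$
By \eqref{theta}, $Y^+\lesssim L'_Y(\lambda)\lesssim km(1+|X|)$, and
$$\Big|L_Y(\lambda')-L_Y(\lambda)-\frac tsL_Y'(\lambda)\Big|\lesssim\frac{t^2}{km}\int_0^{Y^+}\bar h\le o(1)(1+|X|)$$
with a nonrandom $o(1)$. Thus $\me\exp(-tX+r_t)\to e^{t^2/2}$ for every $t$, where $|r_t|\le o(1)(1+|X|)$. Using this at $\pm2t$ shows that $\me e^{|tX|}$ is bounded for each $t$. By uniform integrability, $\me e^{-tX}\to e^{t^2/2}$, as required.

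\medskip\noindent{\sc Step 2}. The function $y\mapsto L'_y(\lambda)$ is nondecreasing and equals $km$ at $x$. Its derivative is $1+o(1)$ on $[x-s,x+s]$. Hence, for $\eta\in(0,1)$,
$$\int_{x-\eta s}^{x+\eta s}F_k\ \sim\ \cC(\lambda)\int_{-\eta}^\eta\frac{e^{-t^2/2}}{\sqrt{2\pi}}\dd t.$$
By Theorem \ref{reg}, the oscillation of $F_k$ on this interval is $\lesssim(\eta^\beta+o(1))m/s$. Recall that $\cC(\lambda)\asymp m$. Letting $\eta\to0$, we find that
\begin{equation}\label{poisson}
F_k(x')\sim\frac{\cC(\lambda)}{s\sqrt{2\pi}}\quad\text{whenever }x'-x\to0.
\end{equation}
So $f_k(x')$ is equivalent to the right side of \eqref{point}.

Suppose now that $\lambda>0$ and $\lambda s\to\infty$. We have
$$\mmp\{K(x')\ge k\}=f_k(x')\sum_{j\ge0}\varphi(\lambda)^j\frac{F_{k+j}(x')}{F_k(x')}.$$
By Theorem \ref{reg} and $\Phi(\lambda)\asymp\lambda m$, the terms with $j\le k$ sum to
$$\big(1+O((\lambda s)^{-\beta})+o(1)\big)/\Phi(\lambda).$$
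Since $\sup u\lesssim1$, the other terms contribute $O(e^{-k\Phi(\lambda)}\lambda s/\Phi(\lambda))$. This is $o(1/\Phi(\lambda))$, because $k\Phi(\lambda)\gtrsim(\lambda s)^2$. Thus $\mmp\{K(x')\ge k\}\sim f_k(x')/\Phi(\lambda)$.

\medskip\noindent{\sc Step 3}. We return to a fixed number of balls. By \eqref{single},
$$\mmp\{K_{j-1}=k\}\ge(1-k/j)\,\mmp\{K_j=k\}.$$
Let $x_\pm:=\log(n\pm n^{2/3})$. The numbers of balls at times $e^{x_-}$ and $e^{x_+}$ lie in $[n-2n^{2/3},n]$ and $[n,n+2n^{2/3}]$ respectively, except with probability $O(\exp(-cn^{1/3}))$. As $k=O(\log n)$,
$$(1-o(1))f_k(x_+)-O(\exp(-cn^{1/3}))\le\mmp\{K_n=k\}\le(1+o(1))f_k(x_-).$$
The right side of \eqref{point} is at least $n^{-C}$, so \eqref{point} follows from \eqref{poisson}. Since $K_n$ is nondecreasing in $n$, the same comparison gives \eqref{tail}. The behaviour of $\cC$ at zero was established in Theorem \ref{mass}(c).\qed

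\subsection{Proof of Theorem \ref{local}}

Summing \eqref{single} over $l$ gives $\mmp\{K_j\ne K_{j-1}\}\le\me K_j/j$. Also $\me K_j\le\me\rho(\log j)+1=O(\log j)$. Hence, with $x=\log n$,
\begin{equation}\label{depois}
\mmp\{K(x)\ne K_n\}=O(n^{-1/4}),
\end{equation}
and in \eqref{llt} we may replace $\mmp\{K_n=k\}$ by $f_k(x)$.

\medskip\noindent{\sc Step 1}. Let $\alpha>0$ and $d_k:=s(k)/M(s(k))$. This sequence is regularly varying with index $1/(\alpha\vee1)$. By \eqref{const}, $d_k\ge c_\varepsilon a_n$ for $k\ge\varepsilon k_n^*$. Indeed, for $\alpha\ge1$ this follows from $s(k_n^*)\lesssim x$, and for $\alpha<1$ from $d_k\asymp k$ and $a_n\asymp k_n^*$. Theorem \ref{reg} in setting (III) shows that $\sup f_k\lesssim1/d_k$ and that, for small $\eta>0$,
$$a_n|f_{k+j}(x)-f_k(x)|\le C_\varepsilon\eta^\beta+o(1),\qquad k\ge\varepsilon k_n^*,\quad0\le j\le\eta a_n.$$
Average over $j$ and use \eqref{weak}, in which the distribution functions converge uniformly. With $t=(k-b_n)/a_n$ we get
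$$a_nf_k(x)=\frac1\eta\int_t^{t+\eta}p+O(\eta^\beta)+o(1).$$
The density $p$ is uniformly continuous on its support. Letting $\eta\to0$ proves \eqref{llt} for $k\ge\varepsilon k_n^*$.

\medskip\noindent{\sc Step 2}. Let $\alpha>1$ and $1\le k\le\varepsilon x$. In the scheme at time $e^y$, let $T$ be the $j$th smallest index of an occupied box, with $T=\infty$ if there is none. For $j<k$,
$$f_k(y)=\me[f_{k-j}(y-S_T);T<\infty].$$
Let $0<b\le y$. Up to index $\rho(b)$, each box is occupied with conditional probability at least $h(0)$, so $\me(T\wedge\rho(b))\le j/h(0)$. Wald's identity and Markov's inequality give $\mmp\{T=\infty\text{ or }S_T>b\}\lesssim j/b$. In particular $f_1(y)\lesssim1/y$, and
$$f_k(y)\le\sup_{y'\ge y-b}f_{\lceil k/2\rceil}(y')+\frac{Ck}{b\,d_k}.$$
Fix $0<\delta<\delta'<1-1/\alpha$. Iterate the last inequality until the index equals $1$, using $b=cx2^{-\delta i}$ at stage $i$, with $c$ so small that these lengths sum to at most $x/2$. By Potter's bounds, $f_k(x)\lesssim k/(xd_k)$, and therefore $a_nf_k(x)\lesssim\varepsilon^{\delta'}$. For small $\varepsilon$, also $p((k-b_n)/a_n)\to0$ uniformly in $k\le\varepsilon x$. So \eqref{llt} is uniform in all $k$.

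\medskip\noindent{\sc Step 3}. The function $p_n(t):=a_n\mmp\{K_n=\lceil b_n+a_nt\rceil\}$ is a probability density. The sum in \eqref{tv} is at most $\int|p-p_n|=2\int(p-p_n)^+$. It thus suffices to show that $\liminf p_n\ge p$ in the interior of the support of $p$. For $\alpha>0$ this follows from Step 1 and \eqref{const}.

Let $\alpha=0$. On $\{K_n\ge k\}$, between $1$ and $n$ balls remain after the first $k-1$ occupied boxes. The next box takes all of them with conditional probability at least
$$\me(1-W)^n\ge(1-n^{-2})^n\,\mmp\{\xi\ge2x\}\sim1/a_n.$$
Hence $p_n(t)\ge(1+o(1))\mmp\{K_n\ge a_nt\}\to e^{-t}=p(t)$ for $t>0$.\qed

\subsection{Proof of Corollary \ref{range}}

By \eqref{theta}, $L_x'(\lambda)/x\to1$ locally uniformly on $\cD$. The function $m$ is continuous and strictly decreasing, with $m(0+)=\mu$ and $m(\infty)=\xi_*$. Part (a) follows from the intermediate value theorem and Theorem \ref{main}.

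In part (b) we have $k\to\infty$, and $\mmp\{\tau_k\le x\}\to0$ by \eqref{weak} and \eqref{depois}. Fix $\Lambda>0$ such that $L_x'(\Lambda)>km(\Lambda)$ for large $n$. Given $T>0$, let $\lambda$ be the largest root of $k\lambda^2\sigma^2(\lambda)=T$ in $(0,\Lambda]$. Then $\lambda\to0$. It is enough to prove that $L_x'(\lambda)<km(\lambda)$ for large $n$. Indeed, the largest solution of \eqref{saddle} in $(0,\Lambda]$ then exceeds $\lambda$, and since $T$ is arbitrary, that solution satisfies (ii).

Suppose the contrary. Along a subsequence there is then $y\le x$ with $L_y'(\lambda)=km(\lambda)$, and $y\asymp km(\lambda)\to\infty$. Put
$$\Psi(t):=L_y(t)+k\log\varphi(t),\qquad X_t:=\exp\big(L_y(t)-L_{\tau_k}(t)\big),\qquad A:=4/c_0.$$
By Theorem \ref{mass}(c), $\me X_t\sim e^{\Psi(t)}$ for $t=\lambda,2\lambda,A\lambda$. By \eqref{theta}, $\Psi''(t)\sim k\sigma^2(t)$ uniformly on $(0,A\lambda]$, because $m(t)\gtrsim m(\lambda)$ there. Since $\Psi(0+)=\Psi'(\lambda)=0$, regular variation gives
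$$\Psi(\lambda)=-\int_0^\lambda t\Psi''(t)\dd t=O(1),\qquad\Psi(A\lambda)=O(1),\qquad\Psi(2\lambda)-\Psi(\lambda)\ge c,$$
with constants depending on $T$.

On $\{\tau_k>y\}$ we have $X_{2\lambda}\le X_\lambda$. On $\{\tau_k\le y\}$ we have $X_{2\lambda}^2\le X_{A\lambda}$, since $\theta_{A\lambda}\ge2\theta_{2\lambda}$. By the Cauchy--Schwarz inequality,
$$c'\le\me X_{2\lambda}-\me X_\lambda\le\big(\mmp\{\tau_k\le y\}\,\me X_{A\lambda}\big)^{1/2}\to0,$$
a contradiction.\qed

\begin{rem}\label{exproof}
We verify Example \ref{ex}. There $\mmp\{W\le w\}\sim w^\gamma$ as $w\to0$, so $0\in\cD$. Also $\bar h(y)\sim y^{-\gamma}$. In the variable $\tau=-\log\varphi(\lambda)$,
$$L_x=\int_0^x\Phi^{-1}\big(h(y)(1-e^{-\tau})\big)\dd y=b\tau+a^2\tau^2/2+O(x|\tau|^3),$$
and the expansion may be differentiated. Since $h$ is the distribution function of $|\log(1-W)|+\Gamma$, we have $b=\mu^{-1}\int_0^xh=b_n+O(1)$. Moreover,
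$$a^2=\int_0^x\Big(\frac{\sigma^2+\mu^2}{\mu^3}h^2-\frac h\mu\Big)=a_n^2\Big(1-\frac{2+\mu^2/\sigma^2+o(1)}{(1-\gamma)x^\gamma}\Big).$$
Equation \eqref{saddle} says that $L_x-k\tau$ is stationary. For $k-b=o(x^{2/3})$ the stationary value is $-(k-b)^2/(2a^2)+o(1)$. As $\cC(0)=\mu$, the claim follows from \eqref{point}.
\end{rem}

\begin{rem}\label{lattice}
Relation \eqref{tv} can fail for non-arithmetic $\xi$. Let $\xi$ take the values $A$ and $\sqrt2A$ with equal probabilities, and let $d:=(\sqrt2-1)A$. Apply the de Moivre--Laplace theorem to $\mmp\{\rho(x)=k\}=\mmp\{0\le x-S_{k-1}<\xi\}$, with $\xi$ independent of $S_{k-1}$. In the central zone this probability is asymptotically the normal density multiplied by
$$\frac d\mu\sum_{j\in\mathbb Z}\mmp\{0\le x-(k-1)A-jd<\xi\}\in\Big\{\frac{5d}{2\mu},\frac{7d}{2\mu}\Big\}.$$
These values, $0.85\ldots$ and $1.20\ldots$, do not depend on $A$. So with $\rho(\log n)$ in place of $K_n$, the sum in \eqref{tv} has lower limit at least $0.14$.

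By Blackwell's theorem, the limiting probability that some $S_j$ lies within $\sqrt A$ of $\log n$ is $O(A^{-1/2})$. Off this event, the occupied boxes are exactly those with index at most $\rho(\log n)$, with conditional probability tending to $1$ as $A\to\infty$, uniformly in $n$. Hence \eqref{tv} fails for large $A$.
\end{rem}

\end{document}
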